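\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ov}{\overline}
\newcommand{\ph}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\title[Hardy--Lorentz spaces]{Extreme points and isometries\\ of Hardy--Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1978, Semenov asked for a description of the extreme points of the unit ball in the Hardy--Lorentz space $H_\varphi$. We answer this question by a criterion that applies to every concave $\varphi$ and every function in the space. For strictly concave $\varphi$, it amounts to the completeness of an explicit system of functions. For functions analytic across the circle, it becomes a rank condition. We also find all linear isometries, surjective or not, of the spaces $H_\varphi$ with $\varphi$ strictly increasing and nonlinear.
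\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the normalized Lebesgue measure on $\T$. Functions in the Hardy spaces $H^p$ are identified with their boundary values. Every nonzero $f\in H^1$ factors as $f=IF$, with $I$ inner and $F$ outer; for this and other standard facts, see \cite{G}.

Fix a continuous, nondecreasing, concave function $\ph$ on $[0,1]$ with $\ph(0)=0$ and $\ph(1)=1$. The \emph{Lorentz space} $\Lambda_\ph$ consists of the measurable functions $x$ on $\T$ with
$$\|x\|_\ph:=\int_0^1x^*(t)\,d\ph(t)<\infty,$$
where $x^*$ is the right-continuous nonincreasing rearrangement of $|x|$. One has $\|x\|_1\le\|x\|_\ph$. The \emph{Hardy--Lorentz space} is $H_\ph:=H^1\cap\Lambda_\ph$, with the same norm. We call a unit-norm function $f\in H_\ph$ \emph{extreme} if it is not the midpoint of two distinct points of the closed unit ball.

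The choice $\ph(t)=t$ gives $H^1$, where de Leeuw and Rudin \cite{dLR} proved the following.

\begin{tha}
The extreme points of the unit ball of $H^1$ are the outer functions of norm $1$.
\end{tha}

In 1978, Semenov \cite{S} posed the problem of describing the extreme points for general $\ph$. That problem is the subject of this paper. As in the earlier work on it, we assume that $\ph$ is \emph{strictly increasing}. The assumption is dropped in Proposition \ref{prop:general}, which covers the remaining functions $\ph$ as well.

Our guide is Dyakonov's treatment \cite{D1,D2} of subspaces of $H^1$ with finitely many spectral gaps. He considers the bounded real functions $h$ with $Ih\in H^\infty$, views the gaps as linear constraints on $h$, and compares the number of constraints with the number of parameters that $I$ supplies. In $H_\ph$ there are no gaps, but the norm itself imposes constraints: each point where $\ph$ bends ties $h$ to a constant along a level set of $|f|$.

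To make this precise, let $S_\ph$ be the set of those $s\in(0,1)$ for which $\ph$ is not affine on any neighborhood of $s$. Given a nonzero $f\in H_\ph$, put
$$y_s:=\tfrac12\bigl(f^*(s-)+f^*(s)\bigr),\qquad 0<s<1,$$
and let $Y(f)$ be the closure in $(0,\infty)$ of $\{y_s:s\in S_\ph\}$. A real function $h\in L^\infty(\T)$ will be called \emph{pinned to $f$} if there are a constant $C$ and real numbers $c_y$ such that
\begin{equation}\label{eq:pin}
|h-c_y|\le C\left|\frac{|f|}{y}-1\right|\quad\text{a.e. on $\T$, for every }y\in Y(f).
\end{equation}

\begin{thm}\label{thm:main}
Let $f=IF\in H_\ph$ and $\|f\|_\ph=1$. Then $f$ is extreme if and only if the constants are the only functions $h$ that are pinned to $f$ and satisfy $Ih\in H^\infty$.
\end{thm}

If $\ph(t)=t$, then $Y(f)$ is empty, and Theorem A follows on considering $h=\re I$. When $\ph$ is strictly concave, the auxiliary function $h$ can be eliminated. For $y>0$, define
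$$A_0(y):=m\{|f|>y\},\qquad A_n(y):=\int_{\{|f|>y\}}\ze^n\frac{f(\ze)}{|f(\ze)|}\,dm(\ze)\quad(n\ge1).$$

\begin{thm}\label{thm:strict}
Suppose that $\ph$ is strictly concave, $f\in H_\ph$ and $\|f\|_\ph=1$. The following are equivalent.

{\rm(i)} $f$ is extreme.

{\rm(ii)} Whenever $u:[0,\infty)\to\R$ is Lipschitz, $u(0)=0$ and $u(|f|)f/|f|\in H^1$, this last function is a constant multiple of $f$.

{\rm(iii)} The closed real span of the functions $\re A_n$, $\im A_n$ $(n\ge0)$ in $L^1(0,\infty)$ contains $\chi_{(0,y)}$ for every $y$ in the essential range of $|f|$.
\end{thm}

In particular, up to normalization, all strictly concave $\ph$ give the same extreme points among the functions that belong to the spaces concerned.

Next, suppose that $|f|^2$ is real-analytic and nonconstant on $\T$. Put
$$Z:=\{\ze\in\T:|f(\ze)|\in Y(f)\},$$
and for $\ze\in Z$ let $\kappa(\ze)$ be the order of the zero of $|f|-|f(\ze)|$ at $\ze$. If $I$ is a finite Blaschke product with zeros $a_1,\dots,a_d$ (we allow $d=0$), set
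\begin{equation}\label{eq:D}
D(\ze):=\prod_{j=1}^d|1-\ov a_j\ze|^2
\end{equation}
and
$$\mathbf v(e^{i\theta}):=\frac{(1,\cos\theta,\sin\theta,\dots,\cos d\theta,\sin d\theta)}{D(e^{i\theta})}\in\R^{2d+1}.$$
Let $\mathfrak M$ be the matrix with $2d+1$ columns whose rows, possibly infinite in number, are
\begin{align*}
&\mathbf v(\ze)-\mathbf v(\ze')&&(\ze,\ze'\in Z,\ |f(\ze)|=|f(\ze')|),\\
&\mathbf v^{(j)}(\ze)&&(\ze\in Z,\ 1\le j<\kappa(\ze)).
\end{align*}
Derivatives on $\T$ are always taken with respect to $\theta$.

\begin{thm}\label{thm:rank}
Let $f=IF\in H_\ph$ have norm $1$, and let $|f|^2$ be real-analytic and nonconstant on $\T$.

{\rm(a)} If $I$ is a finite Blaschke product of degree $d$, then $f$ is extreme if and only if $\rank\mathfrak M=2d$.

{\rm(b)} If $\ph$ is piecewise linear with $M$ corners and $f$ is extreme, then $I$ is a finite Blaschke product, and its degree satisfies
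$$2d\le\sum_{\ze\in Z}\kappa(\ze)-M.$$
\end{thm}

Part (a) applies to every function analytic on $\ov\D$ whose modulus on $\T$ is nonconstant. The case of constant modulus is included in the first of the following examples.

\begin{cor}\label{cor:ex}
Let $f=IF\in H_\ph$ and $\|f\|_\ph=1$.

{\rm(a)} If $\int_\T\log\bigl||f|-y\bigr|\,dm=-\infty$ for some $y\in Y(f)$, then $f$ is extreme.

{\rm(b)} Let $\ph$ be piecewise linear with a single corner $s$, and let $|f|^2$ be real-analytic and nonconstant. Suppose that the equation $|f|=f^*(s)$ has $L$ roots on $\T$, counting multiplicity. Then $f$ is extreme if and only if $I$ is a finite Blaschke product of degree less than $L/2$.

{\rm(c)} Let $\ph$ be strictly concave and $f=z^lP$, where $P$ is a polynomial of degree $n\ge1$ with $P(0)\ne0$. Suppose that $R(z):=P(z)\ov{P(1/\ov z)}$ is not a composition of two rational functions of degree greater than $1$. Then $f$ fails to be extreme if and only if either $l\ge n$ or all zeros of $P$ lie in $\D$.

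{\rm(d)} Let $\ph$ be strictly concave, and let $|f(e^{i\theta})|^2$ be a constant multiple of $2+\cos\theta$. Denote by $J$ the greatest common inner divisor of $I(z)$ and $\ov{I(\ov z)}$. Then $f$ fails to be extreme if and only if either $J$ has a zero or the singular measure of $J$ charges a Beurling--Carleson set.
\end{cor}

A Beurling--Carleson set is a closed set $E\subset\T$ with $\log\operatorname{dist}(\cdot,E)\in L^1(\T)$. Example (d) shows that, for general inner factors, the answer depends on fine properties of singular measures even when $|f|$ is as simple as possible. One should therefore not expect a finite test in the generality of Theorems \ref{thm:main} and \ref{thm:strict}.

Theorem A led to the description of the surjective isometries of $H^1$ in \cite{dLRW}, and Forelli \cite{F} then treated the non-surjective ones. Real multipliers also settle the corresponding question for the other Hardy--Lorentz spaces. Below, $\psi$ is subject to the same assumptions as $\ph$.

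\begin{thm}\label{thm:iso}
Suppose that $\psi$ is not linear, and let $T:H_\ph\to H_\psi$ be a complex-linear isometry, not necessarily onto. Then $\ph=\psi$ and
\begin{equation}\label{eq:iso}
Tf=\Theta\cdot(f\circ\om),
\end{equation}
where $\Theta$ and $\om$ are inner functions and $\om(0)=0$. Conversely, every such operator is an isometry of $H_\ph$. It is onto if and only if $\Theta$ is constant and $\om$ is a rotation.
\end{thm}

Let us compare these results with earlier work. Bryskin and Sedaev \cite{BS} proved that outer functions of norm $1$ are extreme. Carrillo-Alan\'{\i}s and Curbera \cite{CC} proved the same for inner functions when $\ph$ is strictly concave. Astashkin \cite{A1} extended this to all nonlinear $\ph$. For strictly concave $\ph$, he also treated the functions whose modulus is constant on a set of positive measure. These results of \cite{CC,A1} are contained in Corollary \ref{cor:ex}(a).

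The closest work is \cite{A2}. It gives necessary and sufficient conditions for strictly concave $\ph$, and its most complete results concern inner factors with a single zero. The equivalence (i)$\iff$(ii) in Theorem \ref{thm:strict} is close in substance to the approach of \cite{A1,A2}, and the link between similarly ordered functions and Lipschitz maps is classical \cite{De}. What we add is the criterion for arbitrary $\ph$, the completeness test (iii), the rank test in every degree, and the isometry theorem. Test (iii) is modeled on Douglas's criterion for extreme measures \cite{Do}. Lemma \ref{lem:real}, the use of Frostman's theorem, and the dimension count in Section 4 come from \cite{D1}. For isometries of the full Lorentz spaces $L_{p,1}$, see \cite{CT}.

Section 2 contains two lemmas. Theorems \ref{thm:main} and \ref{thm:strict} are proved in Section 3, Theorem \ref{thm:rank} and Corollary \ref{cor:ex} in Section 4, and Theorem \ref{thm:iso} in Section 5.

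\section{Preliminaries}

For $x\in L^1(\T)$ and $0<s\le1$, put
$$K_s(x):=\int_0^sx^*(t)\,dt=\max_{m(G)=s}\int_G|x|\,dm$$
(see \cite[Chapter 2]{BeSh}). Let $\nu$ be the measure on $(0,1]$ for which $\nu((t,1])$ is the right derivative of $\ph$ at $t$, for $0<t<1$. By Fubini's theorem,
\begin{equation}\label{eq:rep}
\|x\|_\ph=\int_{(0,1]}K_s(x)\,d\nu(s).
\end{equation}
We have $\supp\nu\cap(0,1)=S_\ph$. Moreover, $1\in\supp\nu$ precisely when $\ph$ is strictly increasing. The next lemma is standard, and it does not require this last property.

\begin{lem}\label{lem:K}
{\rm(a)} For $x\in L^1$ and $0<s\le1$,
\begin{equation}\label{eq:min}
K_s(x)=\min_{\la\ge0}\Bigl\{s\la+\int_\T(|x|-\la)_+\,dm\Bigr\}.
\end{equation}
If $s=1$, then $\la=0$ is a minimizer. If $s<1$, the minimizers form the interval $[x^*(s),x^*(s-)]$. If $\la$ is a minimizer and $G$ is a maximizing set for $K_s(x)$, then $|x|\ge\la$ a.e. on $G$ and $|x|\le\la$ a.e. off $G$.

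{\rm(b)} If $\|x_1+x_2\|_\ph=\|x_1\|_\ph+\|x_2\|_\ph$, then
$$K_s(x_1+x_2)=K_s(x_1)+K_s(x_2)\quad\text{for all }s\in\supp\nu.$$
\end{lem}

\begin{proof}
If $m(G)=s$, then
$$\int_G|x|\,dm=s\la+\int_G(|x|-\la)\,dm\le s\la+\int_\T(|x|-\la)_+\,dm.$$
Equality holds exactly when $\{|x|>\la\}\subset G\subset\{|x|\ge\la\}$ modulo null sets. Such a $G$ exists exactly when $m\{|x|>\la\}\le s\le m\{|x|\ge\la\}$. This proves (a). In (b), the right side minus the left side is continuous and nonnegative in $s$, and its $\nu$-integral is zero by \eqref{eq:rep}.
\end{proof}

We shall often use the following consequence of Smirnov's maximum principle: if $f=IF\in H^1$ and $h\in L^\infty$, then $fh\in H^1$ if and only if $Ih\in H^\infty$. Our second lemma is a restatement of \cite[Lemma 2.2]{D1}.

\begin{lem}\label{lem:real}
Let $B$ be a Blaschke product with zeros $a_1,\dots,a_d$, and define $D$ by \eqref{eq:D}. The real functions $h\in L^\infty$ with $Bh\in H^\infty$ are exactly the quotients $Q/D$, where $Q$ is a real trigonometric polynomial of degree at most $d$.
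\end{lem}

\begin{proof}
Put $q(z)=\prod_j(1-\ov a_jz)$. On $\T$ we have $q^2Bh=\gamma z^dDh$ with a unimodular constant $\gamma$. Since $q$ is invertible in $H^\infty$, the condition $Bh\in H^\infty$ means that $Dh$ has no frequencies below $-d$. As $Dh$ is real, it then has none above $d$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:strict}}

From now on we write $\mu:=|f|$; recall that $\mu>0$ a.e. We also put $y_1:=0$. In the following proposition, $\ph$ need not be strictly increasing.

\begin{prop}\label{prop:general}
A unit-norm function $f\in H_\ph$ fails to be extreme if and only if there are a function $g\in H^1$, not a real multiple of $f$, and a constant $C>0$ with the following property. For every $s\in\supp\nu$ there is $c\in[-C,C]$ such that $r:=g-cf$ and $y:=y_s$ satisfy
\begin{align}
r/f\in\R\quad\text{and}\quad|r|\le C(\mu-y)&\qquad\text{a.e. on }\{\mu\ge y\},\label{eq:above}\\
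|\re(r\ov f)|+|r|^2\le Cy(y-\mu)&\qquad\text{a.e. on }\{\mu<y\}.\label{eq:below}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: necessity.} Suppose that $g\in H_\ph$ is nonzero and $\|f\pm g\|_\ph=1$. Then $g$ is not a real multiple of $f$. Fix $s\in\supp\nu$. Let $\la_\pm$ be minimizers in \eqref{eq:min} for $f\pm g$, chosen to be $0$ if $s=1$, and put $\eta=(\la_++\la_-)/2$. Pointwise,
\begin{equation}\label{eq:pt}
2(\mu-\eta)_+\le(|f+g|-\la_+)_++(|f-g|-\la_-)_+.
\end{equation}
Hence, by Lemma \ref{lem:K},
$$2K_s(f)\le2s\eta+2\int_\T(\mu-\eta)_+\,dm\le K_s(f+g)+K_s(f-g)=2K_s(f).$$
Thus $\eta$ is a minimizer for $f$, and \eqref{eq:pt} is an equality a.e. Write $\la_\pm=(1\pm c)\eta$ with $|c|\le1$, and put $r=g-cf$, so that $f\pm g=(1\pm c)f\pm r$.

On $\{\mu\ge\eta\}$, equality in \eqref{eq:pt} gives $|f+g|+|f-g|=2\mu$ and $|f\pm g|\ge\la_\pm$. So $g/f\in[-1,1]$ there, and $(1\pm c)\mu\pm\mu r/f\ge(1\pm c)\eta$. It follows that $r/f$ is real and $|r|\le2(\mu-\eta)$.

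On $\{\mu\le\eta\}$, equality gives $|f\pm g|\le\la_\pm$, that is,
$$\pm2(1\pm c)\re(r\ov f)+|r|^2\le(1\pm c)^2(\eta^2-\mu^2).$$
If $|c|=1$, this forces $r=0$ on the set in question. Otherwise, division by $2(1\pm c)$ yields $|\re(r\ov f)|+\frac14|r|^2\le\eta^2-\mu^2$. In both cases,
$$|\re(r\ov f)|+|r|^2\le8\eta(\eta-\mu).$$

It remains to replace $\eta$ by $y=y_s$. If $s=1$, both are $0$. If $s<1$, then $\eta$ lies in the interval $[f^*(s),f^*(s-)]$, whose midpoint is $y$ and whose interior is a.e. omitted by $\mu$. Consequently $\eta\le2y$, and almost everywhere
$$|\mu-\eta|\le2|\mu-y|,\qquad \mu\ge y\Rightarrow\mu\ge\eta,\qquad \mu<y\Rightarrow\mu\le\eta.$$
We obtain \eqref{eq:above} and \eqref{eq:below} with $C=32$.

\emph{Step 2: sufficiency.} Choose $0<\eps\le1$ with $\eps C\le1/20$, and put $x_\pm=f\pm\eps g$. Fix $s\in\supp\nu$, take $c,r,y$ as in the statement, and set $\la_\pm=(1\pm\eps c)y$. Note that $x_\pm=(1\pm\eps c)f\pm\eps r$.

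On $\{\mu\ge y\}$, \eqref{eq:above} shows that $x_\pm\mu/f$ is real and at least $\la_\pm$. Therefore $|x_\pm|\ge\la_\pm$ and $|x_+|+|x_-|=2\mu$ there. On $\{\mu<y\}$, \eqref{eq:below} gives
$$|x_\pm|^2\le(1\pm\eps c)^2\mu^2+3\eps Cy(y-\mu)\le\la_\pm^2.$$
Since $y$ is a minimizer for $f$ in \eqref{eq:min}, we conclude that
$$K_s(x_+)+K_s(x_-)\le2sy+2\int_\T(\mu-y)_+\,dm=2K_s(f).$$
By \eqref{eq:rep}, $\|x_+\|_\ph+\|x_-\|_\ph\le2$. Hence $g\in H_\ph$, and the convex function $t\mapsto\|f+tg\|_\ph$ is affine on $[-\eps,\eps]$, say equal to $1+\beta t$. For small real $t$, the unit vectors
$$\frac{f+tg}{1+\beta t}=f+\frac{t}{1+\beta t}\,(g-\beta f)$$
fill a nondegenerate segment that has $f$ as an interior point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now $\supp\nu=S_\ph\cup\{1\}$. For $s=1$, the condition in Proposition \ref{prop:general} says that $g=fh$ with $h$ real and bounded. Such a $g$ is in $H^1$ if and only if $Ih\in H^\infty$. It is a real multiple of $f$ if and only if $h$ is constant.

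For $s\in S_\ph$ we have $y=y_s>0$ and $r=f(h-c)$. In \eqref{eq:pin} we may always assume that $|c_y|\le\|h\|_\infty$, since truncating $c_y$ does not increase the left side. So $h$ and the constants $c$, $c_y$ are uniformly bounded in all the conditions involved. Where $\mu/y\notin[\frac12,2]$, these conditions then hold automatically with a suitable $C$. Where $\mu/y\in[\frac12,2]$, the pair \eqref{eq:above}, \eqref{eq:below} is equivalent to $|h-c|\le C|\mu/y-1|$, up to a change of $C$ that does not depend on $s$.

Finally, because the $c_y$ are bounded, \eqref{eq:pin} passes from the numbers $y_s$ to their limit points in $(0,\infty)$. Thus the condition in the proposition says exactly that $h$ is nonconstant, pinned to $f$, and satisfies $Ih\in H^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Let $\mathcal R$ be the essential range of $\mu$. Since $S_\ph=(0,1)$ and $f^*$ is continuous a.e., we have $\mathcal R\setminus\{0\}\subset Y(f)$. We claim that $h$ is pinned to $f$ if and only if
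\begin{equation}\label{eq:lip}
\mu h=u(\mu)\ \text{ a.e., for some real Lipschitz $u$ with $u(0)=0$}.
\end{equation}
If \eqref{eq:lip} holds, then $h$ is bounded. Taking $c_y=u(y)/y$, we get
$$y|h-c_y|\le|u(\mu)-u(y)|+|h|\,|\mu-y|\le C|\mu-y|.$$
Conversely, assume \eqref{eq:pin} with $|c_y|\le\|h\|_\infty$. Put $u(0)=0$ and $u(y)=yc_y$ for $y\in\mathcal R\setminus\{0\}$. With $C'=C+\|h\|_\infty$, we have
\begin{equation}\label{eq:lip2}
|\mu h-u(y)|\le C'|\mu-y|\quad\text{a.e., for each }y\in\mathcal R\cup\{0\}.
\end{equation}
Apply this to $y\in\mathcal R$ and $y'\in\mathcal R\cup\{0\}$ on the set $\{|\mu-y|<\delta\}$, which has positive measure, and let $\delta\to0$. The result is $|u(y)-u(y')|\le C'|y-y'|$. Extend $u$ to a Lipschitz function on $[0,\infty)$. Using \eqref{eq:lip2} for a countable dense subset of $\mathcal R$, we obtain \eqref{eq:lip}. The claim and Theorem \ref{thm:main} give (i)$\iff$(ii).

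The functions $u$ in (ii) are the primitives $u(y)=\int_0^yb$ of real functions $b\in L^\infty(0,\infty)$. For $g=u(\mu)f/\mu$, Fubini's theorem gives
$$\int_0^\infty bA_n\,dy=\widehat g(-n)\quad(n\ge1),\qquad\int_0^\infty bA_0\,dy=\int_\T u(\mu)\,dm.$$
Subtracting a constant from $b$ subtracts a multiple of $f$ from $g$, and in this way we can make the last integral vanish. After this normalization, $g$ is a multiple of $f$ only if $g=0$, that is, only if $u$ vanishes on $\mathcal R$. So (ii) says that every real $b\in L^\infty$ annihilating all the $A_n$, $n\ge0$, also annihilates $\chi_{(0,y)}$ for all $y\in\mathcal R$. By the Hahn--Banach theorem, this is (iii).
\end{proof}

\section{Proofs of Theorem \ref{thm:rank} and Corollary \ref{cor:ex}}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
\emph{Step 1.} We show that a smooth real function $h$ is pinned to $f$ if and only if
\begin{align}
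&h\text{ is constant on }\{\mu=y\}\text{ for each }y\in Y(f),\label{eq:lev}\\
&h^{(j)}(\ze)=0\text{ for }\ze\in Z\text{ and }1\le j<\kappa(\ze).\label{eq:der}
\end{align}
Necessity is immediate from \eqref{eq:pin}. Assume \eqref{eq:lev} and \eqref{eq:der}, and let $c_y$ be the value of $h$ on the nonempty set $\{\mu=y\}$. If \eqref{eq:pin} fails for every $C$, there are $t_n\in Y(f)$ and $\ze_n\in\T$ with
\begin{equation}\label{eq:bad}
|h(\ze_n)-c_{t_n}|>n\,|\mu(\ze_n)/t_n-1|.
\end{equation}
Then $\mu(\ze_n)/t_n\to1$. Passing to a subsequence, we may assume that $\ze_n\to\ze_0$ and $t_n\to t_0:=\mu(\ze_0)$. We may also assume that the $\ze_n$ lie on a short closed arc $\Gamma$ with endpoint $\ze_0$, on which $\mu$ is strictly monotone. Below, $n$ is large.

Suppose first that $t_0>0$, so that $t_0\in Y(f)$. By \eqref{eq:der}, we have $|h'|\le C|\mu'|$ near each of the finitely many points of $\{\mu=t_0\}$. On either side of such a point, $h$ is therefore a Lipschitz function of $\mu$. In particular, $|c_{t_n}-c_{t_0}|\le C|t_n-t_0|$. If $t_n\in\mu(\Gamma)$, we compare $\ze_n$ with the point of $\Gamma$ where $\mu=t_n$, and get
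$$|h(\ze_n)-c_{t_n}|\le C|\mu(\ze_n)-t_n|.$$
Otherwise $t_0$ lies between $\mu(\ze_n)$ and $t_n$, and
$$|h(\ze_n)-c_{t_n}|\le C|\mu(\ze_n)-t_0|+C|t_0-t_n|=C|\mu(\ze_n)-t_n|.$$
Both estimates contradict \eqref{eq:bad}.

Suppose now that $t_0=0$. Since $\mu^2$ has a zero of finite order at $\ze_0$, we may assume that $|(\log\mu)'|\ge1$ on $\Gamma\setminus\{\ze_0\}$. There is a point of $\Gamma$ where $\mu=t_n$, and hence
$$|h(\ze_n)-c_{t_n}|\le\|h'\|_\infty\,\bigl|\log(\mu(\ze_n)/t_n)\bigr|.$$
This again contradicts \eqref{eq:bad}.

\emph{Step 2.} Let $I$ be a finite Blaschke product of degree $d$. By Lemma \ref{lem:real}, the real functions $h$ with $Ih\in H^\infty$ are the scalar products $\xi\cdot\mathbf v$, with $\xi\in\R^{2d+1}$ uniquely determined. By Step 1, such an $h$ is pinned to $f$ exactly when $\mathfrak M\xi=0$. The constants account for a one-dimensional subspace of this kernel. By Theorem \ref{thm:main}, $f$ is extreme if and only if the kernel has dimension $1$. This proves (a).

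\emph{Step 3.} Let $\ph$ be piecewise linear with $M$ corners. Since $f^*$ is continuous and strictly decreasing, $Y(f)$ has $M$ elements, and $L:=\sum_{\ze\in Z}\kappa(\ze)$ is finite. A level set with $l$ points contributes at most $l-1$ independent rows of the first kind to $\mathfrak M$. Hence $\rank\mathfrak M\le L-M$. In view of (a), it remains to show that $f$ is not extreme when $I$ is not a finite Blaschke product.

By Frostman's theorem, there is $w\in\D$ for which $B=(I-w)/(1-\ov wI)$ is a Blaschke product, necessarily an infinite one. Choose a subproduct $B_1$ of degree $d$ with $2d>L$, and form $D$ from its zeros by \eqref{eq:D}. The real trigonometric polynomials $Q$ of degree at most $d$ that vanish at each $\ze\in Z$ to order at least $\kappa(\ze)$ form a space of dimension at least $2d+1-L\ge2$. So one of them makes
$$h:=|1-\ov wI|^2\,Q/D$$
nonconstant. By Lemma \ref{lem:real},
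$$Ih=(1-\ov wI)^2\cdot\frac B{B_1}\cdot\frac{B_1Q}D\in H^\infty.$$
Also, $Q/(\mu-y)$ is bounded for each $y$ in the finite set $Y(f)$, so \eqref{eq:pin} holds with $c_y=0$. By Theorem \ref{thm:main}, $f$ is not extreme.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(a) If $h$ is pinned to $f$ and $Ih\in H^\infty$, then $I(h-c_y)$ is an $H^\infty$ function whose logarithmic integral is $-\infty$. Hence $h=c_y$.

(b) By Theorem \ref{thm:rank}(b), we may assume that $I$ is a finite Blaschke product, say of degree $d$. Here $Y(f)=\{f^*(s)\}$. By Step 1 above, after subtracting a constant from $h=Q/D$, the pinning condition says that $Q$ vanishes at the $L\ge1$ given points, with multiplicities. A nonzero $Q$ of degree at most $d$ with this property exists if and only if $L\le2d$.

(c) If $l\ge n$, take $h=R=|f|^2$. If all zeros of $P$ lie in $\D$, take $h=1/R$. In both cases $fh\in H^\infty$ and \eqref{eq:lip} holds, so $f$ is not extreme.

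Conversely, let $h$ be nonconstant and pinned to $f$, with $fh\in H^1$. By Lemma \ref{lem:real}, $h$ is rational. By L\"uroth's theorem, $\C(h,R)=\C(\sigma)$ for some rational function $\sigma$. If $\deg\sigma=1$, then $z\mapsto(h(z),R(z))$ is injective off a finite set. This is impossible, because $R$ takes each interior value of $R(\T)$ at least twice on $\T$, and $h$ agrees at such points by \eqref{eq:lev}. The hypothesis on $R$ now shows that $R$ is a M\"obius transform of $\sigma$. Thus $h=V\circ R$ for a nonconstant rational function $V$.

Let $b\in\C\cup\{\infty\}$ be a pole of $V$. Then $b\notin R(\T)$, and $\ov b$ is also a pole, since $V$ is real on the interval $R(\T)$. Because $R(1/\ov z)=\ov{R(z)}$, we may assume that $b=R(a)$ for some $a\in\D$. This point is a pole of $h$, hence a zero of $f$, and so $b$ is $\infty$ or $0$.

If $b=\infty$, then $h$ has a pole of order at least $n$ at the origin, whence $l\ge n$. If $b=0$, then $P$ has no zeros on $\T$. Nor can $P$ have a zero outside $\ov\D$: at the reflected point, $R$ would vanish to a higher order than $f$, and $fh$ would have a pole.

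(d) Write $K_J=H^2\ominus JH^2$ and $k^\sharp(z)=\ov{k(\ov z)}$. We use the following theorem of Dyakonov and Khavinson \cite{DK}. If $J$ has a zero or its singular measure charges a Beurling--Carleson set, then $K_J$ contains a nonzero function of class $C^\infty(\T)$. Otherwise, $K_J$ contains no nonzero function with derivative in $H^2$.

By \eqref{eq:lip}, the functions pinned to $f$ are the Lipschitz functions of $\cos\theta$. Such a function has the form $h=c+\re(zk)$, where $k=k^\sharp$ and $k'\in H^2$. The condition $Ih\in H^\infty$ means that $I\ov{zk}\in H^2$, that is, $k\in K_I$. In that case $k\in K_I\cap K_{I^\sharp}=K_J$. So if $f$ is not extreme, $K_J$ contains a nonzero $k$ with $k'\in H^2$.

Conversely, let $k\in K_J$ be nonzero and smooth. Since $K_J$ is invariant under $\sharp$, we may replace $k$ by $k+k^\sharp$ or $i(k-k^\sharp)$ and assume that $k=k^\sharp\ne0$. Then $h=\re(zk)$ is nonconstant, smooth and even in $\theta$. It is therefore a Lipschitz function of $\cos\theta$, and $Ih\in H^\infty$. So $f$ is not extreme.
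\end{proof}

\section{Proof of Theorem \ref{thm:iso}}

An inner function $\om$ with $\om(0)=0$ preserves $m$, so \eqref{eq:iso} defines an isometry. If this isometry is onto, then its range contains $1$ and $z$. This forces $\Theta$ to be constant and $\om$ to be injective, hence a rotation. Conversely, such $\Theta$ and $\om$ clearly give a surjection. It remains to show that every isometry $T$ has the stated form.

\emph{Step 1.} Put $u_j=T(z^j)$ for $j\ge0$. We show that $u_j=u_0\om^j$ for some unimodular function $\om$ on $\T$. For $j\ge1$ and $a\in\C$, consider the polynomials
$$p=z^j(z-a),\qquad q=z^{j-1}(z-a)^2(1-\ov az).$$
On $\T$ we have $q=p|p|^2$. Therefore $(p+q)^*=p^*+q^*$ and $\|p+q\|_\ph=\|p\|_\ph+\|q\|_\ph$. The same identity holds for $Tp$ and $Tq$ in $H_\psi$. Lemma \ref{lem:K}(b) with $s=1$ then gives
\begin{equation}\label{eq:arg}
Tq\cdot\ov{Tp}\ge0\quad\text{a.e. on }\T.
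\end{equation}

Outside a single null set, all the $u_j$ are finite and nonzero, and \eqref{eq:arg} holds for all $j$ and all $a$ with rational coordinates. By continuity, it holds there for all $a$. Fix a point outside this null set, and regard the $u_j$ as numbers. At this point,
$$Tp=-u_j(a-a_0),\qquad Tq=\beta(a):=\beta_{j-1}(a)-\ov a\,\beta_j(a),$$
where
$$a_0=u_{j+1}/u_j,\qquad\beta_k(a)=u_{k+2}-2au_{k+1}+a^2u_k.$$
By \eqref{eq:arg}, the number $\ov u_je^{-it}\beta(a_0+\delta e^{it})$ is real for all $\delta>0$ and $t\in\R$. Letting $\delta\to0$, we find that $\beta(a_0)=0$. Dividing by $\delta$ before passing to the limit, we find that
$$\ov u_j\Bigl(\frac{\partial\beta}{\partial a}(a_0)+e^{-2it}\frac{\partial\beta}{\partial\ov a}(a_0)\Bigr)\in\R\quad\text{for all }t.$$
Hence $\partial\beta/\partial\ov a=-\beta_j$ vanishes at $a_0$. It follows that $\beta_{j-1}(a_0)=0$, which simplifies to $u_{j+1}u_{j-1}=u_j^2$.

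Thus $u_j=u_0\om^j$ for all $j$, with $\om=u_1/u_0$. Returning to \eqref{eq:arg}, we see that
$$\frac{Tq}{Tp}=1+|a|^2-\ov a\om-\frac a\om$$
is real for all $a\ne\om$. This gives $1/\om=\ov\om$.

\emph{Step 2.} Put $\Theta=u_0$. The function $\om=u_1/u_0$ is meromorphic in $\D$, and the identities $u_j=\Theta\om^j$ persist there by the boundary uniqueness theorem. Since $\|u_j\|_1\le\|u_j\|_\psi=1$, the sequence $u_j(z)$ is bounded for each $z\in\D$. Hence $|\om|\le1$ in $\D$, and $\om$ is inner. It is nonconstant because $T$ is injective.

Formula \eqref{eq:iso} now holds for polynomials. They are dense in $H_\ph$, since $\Lambda_\ph$ is a separable rearrangement-invariant space and so Fej\'er means converge in its norm. Norm convergence implies pointwise convergence in $\D$, and \eqref{eq:iso} follows for all $f$.

\emph{Step 3.} We finally prove that $\rho:=|\Theta|$ equals $1$ on $\T$, that $\om(0)=0$, and that $\ph=\psi$. The identity
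\begin{equation}\label{eq:mod}
\|\rho\cdot(x\circ\om)\|_\psi=\|x\|_\ph
\end{equation}
holds whenever $x$ is the modulus of a polynomial. By the Fej\'er--Riesz theorem and uniform approximation, it holds for all continuous $x\ge0$. By monotone convergence, it holds for $x=\chi_E$ and $x=1+\chi_E$ whenever $E\subset\T$ is open. Writing $E'=\om^{-1}(E)$ and using $\|1+\chi_E\|_\ph=1+\|\chi_E\|_\ph$, we get
$$\|\rho+\rho\chi_{E'}\|_\psi=\|\rho\|_\psi+\|\rho\chi_{E'}\|_\psi.$$

Since $\psi$ is not linear, we can fix $s\in S_\psi$. Let $G$ be a maximizing set for $K_s(\rho+\rho\chi_{E'})$. By Lemma \ref{lem:K}(b), it is also maximizing for $K_s(\rho)$ and for $K_s(\rho\chi_{E'})$. By Lemma \ref{lem:K}(a), the first of these facts gives
$$\rho\ge\rho^*(s-)\ \text{ a.e. on }G,\qquad\rho\le\rho^*(s)\ \text{ a.e. off }G.$$
Since $\rho>0$ a.e., the second gives, modulo null sets, $E'\subset G$ if $m(E')\le s$, and $G\subset E'$ if $m(E')\ge s$.

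As $\om$ is nonconstant, the measure $m\circ\om^{-1}$ has no atoms. We can therefore cover $\T$ by finitely many open arcs $\Gamma$ with $m(\om^{-1}(\ov\Gamma))<\min(s,1-s)$. Taking first $E=\Gamma$ and then $E=\T\setminus\ov\Gamma$, we obtain
$$\rho^*(s-)\le\rho\le\rho^*(s)\quad\text{a.e. on }\om^{-1}(\Gamma).$$
Hence $\rho$ is constant on $\T$. The constant is $1$ because $\|\rho\|_\psi=1$, so $\Theta$ is inner.

Now \eqref{eq:mod} gives $\psi(m(\om^{-1}(E)))=\ph(m(E))$ for every open arc $E$. Since $\psi$ is strictly increasing, $m\circ\om^{-1}$ assigns equal mass to arcs of equal length, and so it coincides with $m$. Therefore $\ph=\psi$ and $\om(0)=\int_\T\om\,dm=\int_\T\ze\,dm(\ze)=0$. \qed

\end{document}
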